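\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand\R{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Covering a plane convex body by its homothets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a convex body of unit area in $\R^2$. L.~Fejes T\'oth conjectured that positive homothets of $K$ of total area greater than $3$ can always be translated so as to cover $K$. We prove this with $7/2$ in place of $3$, improving Januszewski's constant $13/2$. We also obtain the conjectured constant $3$ when all homothety ratios are at most $1/2$. No symmetry of $K$ is assumed.
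\end{abstract}

\section{Preliminaries}

Throughout, $K\subset\R^2$ is a compact convex set with interior points, and $|K|$ is its area. The second coordinate of a point is called its height.

\begin{notation}
A sequence $\lambda$ is a finite, possibly empty, list $\lambda_1\geq\dots\geq\lambda_N>0$. We put $\lambda_i=0$ for $i>N$ and $S(\lambda):=\sum_i\lambda_i^2$.
\end{notation}

\begin{definition}
A sequence $\lambda$ covers a set $X\subset\R^2$ if there are vectors $v_i$ such that
$$X\subset\bigcup_{i=1}^N(\lambda_iK+v_i).$$
\end{definition}

\begin{definition}
$f(K):=\sup\{S(\lambda)\mid \lambda\text{ does not cover }K\}$.
\end{definition}

Thus every finite or infinite family of positive homothets of $K$ with total area greater than $f(K)|K|$ permits a translative covering of $K$. The number $f(K)$ is an affine invariant. If $\lambda$ does not cover $K$, then $\lambda_1<1$. We will use one known covering theorem.

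\begin{proposition}[Lassak \cite{L}]\label{lassak}
Every plane convex body $K$ can be covered by four translates of $\frac{\sqrt2}{2}K$.
\end{proposition}

\section{Introduction}

The following conjecture dates from 1984. Its history is described in \cite[Section 3.2]{BMP}, \cite{DJ} and \cite{N}.

\begin{conj}[L.~Fejes T\'oth]\label{conj}
$f(K)\leq3$ for every convex body $K\subset\R^2$.
\end{conj}

\begin{ex}
A smaller homothet of a square contains at most one of its vertices. Three such homothets therefore never cover the square, so the constant $3$ cannot be lowered.
\end{ex}

Moon and Moser \cite{MM} showed that $f=3$ for parallelograms. F\"uredi \cite{F} showed that $f=2$ for triangles, and Dumitrescu and Jiang \cite{DJ} confirmed the conjecture for the circular disc. For an arbitrary body, the best earlier bound known to us is the following.

\begin{proposition}[Januszewski \cite{J}]
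$f(K)\leq\frac{13}{2}$ for every convex body $K\subset\R^2$.
\end{proposition}

Our main result closes six sevenths of the gap between this bound and the conjectured one.

\begin{theorem}\label{main}
$f(K)\leq\frac72$ for every convex body $K\subset\R^2$.
\end{theorem}

If no homothet is more than half the size of $K$, we reach the conjectured constant.

\begin{theorem}\label{small}
Let $K\subset\R^2$ be a convex body. If $\lambda_1\leq\frac12$ and $S(\lambda)>3$, then $\lambda$ covers $K$.
\end{theorem}

We do not prove Conjecture \ref{conj} in full. The sequences left undecided are those with $\lambda_1>\frac12$ and $3<S(\lambda)\leq\frac72$.

As in \cite{MM}, we cover $K$ layer by layer, using the homothets in decreasing order. The gain comes from an affine position in which each homothet contains a one-parameter family of rectangles, so that the thickness of a layer can be fitted to the homothets used in it. This position is given by one of the half-length parallelograms of G.~Kuperberg and W.~Kuperberg \cite{KK}. We select it by comparing the areas enclosed by the two ends of a moving chord. That comparison goes back to Holditch \cite{H}, and Aliev \cite{A} applied it to non-separable lattices.

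\section{Calculations}

\begin{notation}
From now on $\partial K$ is smooth and has positive curvature.
\end{notation}

This loses no generality in either theorem. Indeed, let $K_n\to K$, and suppose that each $K_n$ is covered by translates of $\lambda_1K_n,\dots,\lambda_NK_n$. The translation vectors can be taken bounded, and a convergent subsequence gives a covering of $K$.

\begin{proposition}\label{area}
Let $A,B,u:\R\to\R^2$ be smooth and $2\pi$-periodic, with $u$ nowhere zero. If the points $A$, $A+u$, $B$, $B+u$ always lie on $\partial K$, then
$$\int_0^{2\pi}\det(B-A,u')=0.$$
\end{proposition}

\begin{proof}
Write $\mathcal A(X)=\frac12\int_0^{2\pi}\det(X,X')$. For a loop $X$ on $\partial K$, this equals $|K|$ times the degree of $X$. The loops $A$ and $A+u$ never coincide, so they have the same degree. Integrating by parts, we get
$$0=\mathcal A(A+u)-\mathcal A(A)=\mathcal A(u)+\int_0^{2\pi}\det(A,u').$$
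The same identity holds for $B$, and we subtract one from the other.
\end{proof}

The next proposition will determine the thickness $t$ of a layer of length $L$.

\begin{proposition}\label{layer}
Let $\lambda_1<L<\sum_i\lambda_i$. Then there are an index $1\leq k\leq N$ and numbers $t,z$ such that
$$0<2t\leq\lambda_k,\qquad \sum_{i\leq k}(\lambda_i-t)\geq L,\qquad \max(2t,\lambda_{k+1})\leq z\leq\lambda_1,$$
and
$$\sum_{i\leq k}\lambda_i^2\leq 4Lt+L(\lambda_1-z)+\frac23zt.$$
\end{proposition}

\begin{proof}
For all $k$ and $t$ we have
\begin{equation}\label{id}
\sum_{i\leq k}\lambda_i^2=4t\sum_{i\leq k}(\lambda_i-t)+\sum_{i\leq k}(\lambda_i-2t)^2.
\end{equation}
Let $m$ be the least index with $\sum_{i\leq m}(\lambda_i-\lambda_m/2)\geq L$. The assumptions give $3\leq m\leq N+1$. Put
$$n=m-1,\qquad \mu=\lambda_m,\qquad e_i=\lambda_i-\mu,\qquad D=L-\sum_{i\leq n}\Big(\lambda_i-\frac\mu2\Big).$$
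Then $n\geq2$ and $D\leq\mu/2$.

\emph{Case 1: $D\leq0$.} Take $k=n$, $t=\mu/2-D/n$ and $z=2t\geq\mu$. Then $\sum_{i\leq n}(\lambda_i-t)=L$, and the minimality of $m$ gives $2t<\lambda_n$. Also $t>0$: this is clear if $\mu>0$, and if $\mu=0$ it follows from $L<\sum_i\lambda_i$. Since
$$(\lambda_i-2t)^2\leq(\lambda_1-z)(\lambda_i-t)\qquad(i\leq n),$$
the last sum in \eqref{id} is at most $L(\lambda_1-z)$.

\emph{Case 2: $0<D\leq\mu/3$.} Put $\delta=2D/n\leq\mu/3$ and take $k=n$, $t=(\mu-\delta)/2$, $z=\mu$. Again $\sum_{i\leq n}(\lambda_i-t)=L$. The inequality $3\delta\leq\mu$ gives both $t\geq\mu/3$ and $e_i+2\delta\leq\lambda_i-t$. Hence
$$\sum_{i\leq n}(\lambda_i-2t)^2=\sum_{i\leq n}e_i(e_i+2\delta)+2D\delta\leq e_1L+\frac29\mu^2\leq L(\lambda_1-z)+\frac23zt.$$

\emph{Case 3: $\mu/3<D\leq\mu/2$.} Here $\mu>0$. Take $k=m$, $t=\mu/2$ and $z=\mu$. Then
$$L\leq\sum_{i\leq m}(\lambda_i-t)=L+\frac\mu2-D\leq L+\frac z6.$$
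The last sum in \eqref{id} equals $\sum_{i\leq n}e_i^2$, which is at most $e_1L$ because $\sum_{i\leq n}e_i\leq L-D$. So \eqref{id} gives the required bound in this case too.
\end{proof}

\section{A normal position}

\begin{lemma}\label{position}
After an affine transformation, $K$ has the following properties:
\begin{itemize}
\item $K$ lies in a vertical strip of width $1$ and contains a horizontal segment $I$ of length $1$;
\item some axis-parallel square $Q$ of side $\frac12$ has all its vertices on $\partial K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma(\theta)$ be the point of $\partial K$ with outer normal $(\cos\theta,\sin\theta)$, and put
$$u(\theta)=\tfrac12\big(\gamma(\theta)-\gamma(\theta+\pi)\big).$$
The tangents at the ends of the chord $I(\theta)=[\gamma(\theta+\pi),\gamma(\theta)]$ are both parallel to the nonzero vector $u'(\theta)$. In particular, $I(\theta)$ is the longest chord in its direction.

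On each side of $I(\theta)$ there is exactly one parallel chord of half its length. Write these as $[A,A+u]$, to the right of $u$, and $[B,B+u]$, to the left. Neither is a longest chord, so the tangents at its two ends are not parallel. By the implicit function theorem, $A$ and $B$ depend smoothly on $\theta$.

By Proposition \ref{area}, there is a $\theta$ for which $B-A$ is parallel to $u'$, and hence to the tangents at the ends of $I(\theta)$. The linear map sending $u$ to $(\frac12,0)$ and $B-A$ to $(0,\frac12)$ has the required effect.
\end{proof}

\begin{notation}
We keep $K$ in this position. Let $c$ be the height of $I$, let $\ell(y)$ be the length of the horizontal chord of $K$ at height $y$, and let $K_y$ be the set of points of $K$ of height at least $y$.
\end{notation}

\begin{lemma}\label{rect}
If $0<2t\leq x$, then $xK$ contains an axis-parallel rectangle of length $x-t$ and height $t$.
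\end{lemma}

\begin{proof}
For $s=2t/x$, the set $(1-s)I+sQ\subset K$ is a rectangle of length $1-s/2$ and height $s/2$.
\end{proof}

\begin{lemma}\label{cap}
Let $y>c$ and $K_y\neq\emptyset$. Then $K_y$ lies in a vertical strip of width $\ell(y)$, and also in a translate of $\ell(y)K$. The same holds for the part of $K$ below a height $y<c$.
\end{lemma}

\begin{proof}
We may assume that $0<\ell(y)<1$. Let $J$ be the chord at height $y$. Let $\varphi$ be the homothety of ratio $\ell(y)$ that maps $I$ onto $J$, and let $T$ be its centre.

The segments joining a point of $K_y$ to the two ends of $I$ both meet $J$. Hence $K_y$ lies in the triangle $\operatorname{conv}(\{T\}\cup J)$. Since $J$ lies in the vertical strip over $I$, this triangle lies in the vertical strip over $J$.

Let $P\in K_y$. The point $\varphi^{-1}(P)$ lies in $\operatorname{conv}(\{T\}\cup I)$, and it lies on the ray from $T$ through $P$, no nearer to $T$ than $P$ is. It is therefore between $P$ and a point of $I$, so it belongs to $K$. Thus $K_y\subset\varphi(K)$. The lower part is treated in the same way.
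\end{proof}

\begin{lemma}\label{profile}
There are $p,q>0$ with $p+q\leq1$ such that, after a vertical translation,
$$\ell(y)\leq\min\Big(\frac yp,\ \frac{w-y}{q}\Big),\qquad\text{where } w:=\frac{1+p+q}{2},$$
at every height $y$ attained by $K$. In particular, these heights lie in $[0,w]$, and $p\leq c\leq w-q$.
\end{lemma}

\begin{proof}
The horizontal sides of $Q$ have heights $c-h_1$ and $c+h_2$, where $h_1,h_2>0$ and $h_1+h_2=\frac12$. The concave function $\ell$ equals $\frac12$ at these heights. Let $1/p$ and $-1/q$ be the slopes of its tangents there. From $\ell(c)=1$ we get $0<p\leq2h_1$ and $0<q\leq2h_2$, so $p+q\leq1$. The zeros of the two tangents are at distance $\frac p2+\frac12+\frac q2=w$, and we place the lower one at height $0$.
\end{proof}

Reflection in the horizontal line at height $w/2$ preserves all these properties and interchanges $p$ and $q$.

\begin{corollary}\label{bottom}
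For $0<x<1$, a translate of $xK$ contains all points of $K$ of height at most $px$.
\end{corollary}

\begin{proof}
If there are such points, then $\ell(px)\leq x$. Since $px<c$, Lemma \ref{cap} applies.
\end{proof}

\section{Covering by layers}

\begin{notation}
For $0\leq y\leq w$ and $x\geq0$ put
$$M(y):=\min\Big(1,\frac{w-y}{q}\Big),\qquad \Phi(y,x):=4\int_y^wM+xM(y)+\frac23x(w-y).$$
\end{notation}

The function $M$ is concave and non-increasing. By Lemmas \ref{position}, \ref{cap} and \ref{profile}, the set $K_y$ lies in a vertical strip of width $M(y)$.

\begin{lemma}\label{sweep}
Let $y\geq0$, $\lambda_1<1$ and $\lambda_1\leq x$. If $\lambda$ does not cover $K_y$, then $y\leq w$ and $S(\lambda)\leq\Phi(y,x)$.
\end{lemma}

\begin{proof}
The set $K_y$ is non-empty, so $y\leq w$. We use induction on the length of $\lambda$, the empty sequence being trivial. Put $L=M(y)$.

If $\lambda_1\geq L$, then $L<1$, so $y>w-q\geq c$ and $\ell(y)\leq\lambda_1$. By Lemma \ref{cap} the first homothet would cover $K_y$. Hence $\lambda_1<L$. If $\sum_i\lambda_i\leq L$, then $S(\lambda)\leq xL\leq\Phi(y,x)$.

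Otherwise take $k,t,z$ from Proposition \ref{layer}. Place side by side the rectangles of height $t$ that Lemma \ref{rect} provides in the first $k$ homothets. Their total length is at least $L$, so they cover the part of $K$ between the heights $y$ and $y+t$. Consequently the remaining terms do not cover $K_{y+t}$, and by induction
$$\sum_{i>k}\lambda_i^2\leq\Phi(y+t,z).$$
Put $L'=M(y+t)\leq L$. By concavity, $\int_y^{y+t}M\geq t(L+L')/2$. Since $2t\leq z\leq\lambda_1\leq x$, we obtain
\begin{align*}
\Phi(y,x)-\Phi(y+t,z)&\geq 2t(L+L')+xL-zL'+\frac23zt\\
&=4Lt+L(x-z)+\frac23zt+(z-2t)(L-L')\geq\sum_{i\leq k}\lambda_i^2.
\end{align*}
Adding the two estimates completes the induction.
\end{proof}

\begin{corollary}\label{linear}
Under the assumptions of Lemma \ref{sweep}, if $2y\leq1+p-q+x$, then
$$S(\lambda)\leq2+2p-4y+x+\frac23x(w-y).$$
\end{corollary}

\begin{proof}
Put $e=\max(0,y+q-w)$. Then $M(y)=1-e/q$ and $\int_y^wM=w-y-\frac q2+\frac{e^2}{2q}$. Hence $\Phi(y,x)$ equals the stated bound plus $e(2e-x)/q$. The condition on $y$ says that $2e\leq x$.
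\end{proof}

\section{Proof of Theorem \ref{small}}

\begin{lemma}\label{first}
Suppose that a non-empty sequence $\lambda$ does not cover $K$. Define the affine function
$$F(s):=2+\lambda_1^2+\frac43\lambda_2+s\Big(2-4\lambda_1+\frac23\lambda_2(1-\lambda_1)\Big)$$
and put $\sigma=\frac{p+q}{2}\in(0,\frac12]$. Then $S(\lambda)\leq F(\sigma)$. If $p\geq q$, then also $S(\lambda)\leq F(p)$. Moreover,
\begin{equation}\label{half}
F\big(\tfrac12\big)\leq3+\tfrac13\lambda_1(2\lambda_1-1).
\end{equation}
\end{lemma}

\begin{proof}
By Corollary \ref{bottom}, the sequence $\lambda_2,\lambda_3,\dots$ does not cover $K_{p\lambda_1}$. Since $2p\lambda_1\leq2p\leq1+p-q$, Corollary \ref{linear} applies with $y=p\lambda_1$ and $x=\lambda_2$. As $w=\frac12+\sigma$, it gives
$$S(\lambda)\leq2+\lambda_1^2+\frac43\lambda_2+\frac23\lambda_2\sigma+p\Big(2-4\lambda_1-\frac23\lambda_1\lambda_2\Big).$$
If $p\geq q$, then $\sigma\leq p$, and the right side is at most $F(p)$. By reflection, the displayed inequality also holds with $q$ in place of $p$. The mean of the two versions is $S(\lambda)\leq F(\sigma)$. Finally,
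$$F\big(\tfrac12\big)=3+\lambda_1^2-2\lambda_1+\tfrac13\lambda_2(5-\lambda_1),$$
and $\lambda_2\leq\lambda_1$ yields \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
If $\lambda_1\leq\frac12$, then $F(0)\leq2+\frac14+\frac23<3$, and $F(\frac12)\leq3$ by \eqref{half}. If $\lambda$ did not cover $K$, we would have $S(\lambda)\leq F(\sigma)\leq3$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume that $\lambda$ does not cover $K$ and that $S:=S(\lambda)>\frac72$. Since $\lambda_1<1$, the sequence has at least four terms, and Proposition \ref{lassak} gives $\lambda_4<\frac34$. After a reflection we may assume that $p\geq q$, so that $w\leq\frac12+p$.

\begin{notation}
Put $a=1-\lambda_1$, $b=1-\lambda_2$, $r=a+b$ and $x=\lambda_3$. Thus $0<a\leq b\leq1-x$.
\end{notation}

\begin{lemma}\label{range}
We have $p<\frac12$ and $r<\frac58$.
\end{lemma}

\begin{proof}
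By Lemma \ref{first}, both $F(\sigma)$ and $F(p)$ exceed $\frac72$, whereas $F(\frac12)\leq\frac{10}{3}$. Since $\sigma\leq\frac12$, the affine function $F$ is decreasing. Hence $p<\frac12$ and $F(0)>\frac72$. The last inequality reads
$$a(2-a)+\frac43b<\frac56.$$
It gives $a\leq b<\frac58$, so $2-a>\frac43$. Therefore $\frac43r<\frac56$.
\end{proof}

\begin{lemma}\label{pair}
Let $\xi=\max(\lambda_4,2px)$. Then $\xi\leq x$, and
\begin{align}
S-2&\leq a^2+b^2+2p+x\Big(1+\frac r3+\frac23p\Big),\label{one}\\
S-2&\leq a^2+b^2+x^2+2p(1-2x)+\xi\Big(1+\frac r3+\frac23p(1-x)\Big).\label{two}
\end{align}
\end{lemma}

\begin{proof}
The bound $\xi\leq x$ follows from $p<\frac12$. Put $t=(1-r)/2$. Then $0<2t\leq\lambda_2$ and $(\lambda_1-t)+(\lambda_2-t)=1$. By Lemma \ref{rect}, the first two homothets can cover any horizontal layer of $K$ of thickness $t$. Note also that
$$\lambda_1^2+\lambda_2^2-4t=a^2+b^2,\qquad w-t\leq p+\frac r2.$$

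Place this layer between the heights $0$ and $t$. It follows that $\lambda_3,\lambda_4,\dots$ does not cover $K_t$. Since $2t\leq1\leq1+p-q$, Corollary \ref{linear} applies and gives \eqref{one}.

Alternatively, use the third homothet as in Corollary \ref{bottom}, and place the layer between the heights $px$ and $px+t$. It follows that $\lambda_4,\lambda_5,\dots$ does not cover $K_{px+t}$. Since $2(px+t)\leq\xi+1\leq1+p-q+\xi$, Corollary \ref{linear} applies with $\xi$ in place of $x$ and gives \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $S-2\leq\frac32$, contrary to our assumption.

\emph{Case 1: $x\leq\frac23$.} Replace $\xi$ by $x$ in \eqref{two}. The resulting bound is affine in $p$, so by Lemma \ref{range} it is enough to estimate it at $p=0$ and $p=\frac12$. At $p=0$ we use $a^2+b^2\leq r(1-x)$ and get at most
$$r\Big(1-\frac23x\Big)+x+x^2\leq\frac58+\frac7{12}x+x^2\leq\frac{35}{24}<\frac32.$$
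At $p=\frac12$ we use $r<\frac58<2(1-x)$ and get
$$1+a^2+b^2+\frac x3\big(r-2(1-x)\big)\leq1+r^2<\frac32.$$

\emph{Case 2: $x>\frac23$.} Put $\eta=1-x\in(0,\frac13)$. Then $a^2+b^2\leq2\eta^2$ and $r\leq2\eta$. If $p\leq\frac3{16}$, then \eqref{one} gives
$$S-2\leq1-\frac\eta3+\frac43\eta^2+p\Big(\frac83-\frac23\eta\Big)\leq\frac32-\eta\Big(\frac{11}{24}-\frac43\eta\Big)\leq\frac32.$$
So let $\frac3{16}<p<\frac12$. From \eqref{two} we have
\begin{equation}\label{last}
S-2\leq1-2\eta+3\eta^2-2p(1-2\eta)+\xi\Big(1+\frac23\eta(1+p)\Big).
\end{equation}
If $\xi=2px$, the right side of \eqref{last} is a convex function of $p$. It is at most $1$ at $p=0$ and equals $1+2\eta^2$ at $p=\frac12$, so it is less than $\frac32$.

If $\xi=\lambda_4$, replace $\xi$ by $\frac34$ in \eqref{last}. The coefficient of $p$ becomes $-2(1-2\eta)+\frac\eta2<0$. Substituting $p=\frac3{16}$, we obtain
$$S-2\leq\frac{11}{8}+\eta\Big(3\eta-\frac{21}{32}\Big)\leq\frac{11}{8}+\frac{11}{96}=\frac{143}{96}<\frac32.$$
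This contradiction proves that $f(K)\leq\frac72$.
\end{proof}

\end{document}
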